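\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tup}[1]{\mathbf{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Dichotomy for Homomorphism Preservation\\ on Classes with Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which minor-closed classes of graphs satisfy the homomorphism
preservation theorem in all relational signatures. The answer covers every
proper class defined by finitely many excluded topological minors. On such a
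class the homomorphism preservation theorem, the {\L}o\'s-Tarski theorem and
the Ajtai-Gurevich theorem on Datalog are equivalent. They hold exactly when
the class is closed under grafting, that is, under adding one more copy of a
rooted subgraph that already occurs many times. This condition is decidable
from the excluded graphs, and it forces the graphs in the class to have tree
decompositions into pieces of almost bounded degree. We also show that all
three theorems fail, even for graphs without colours, on every proper
minor-closed class of unbounded treewidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

A preservation theorem says that a closure property of the models of a formula
can be made visible in its syntax. By the {\L}o\'s-Tarski theorem, a
first-order formula preserved under extensions can be written in existential
form. By the homomorphism preservation theorem, one preserved under
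homomorphisms can be written in existential-positive form. Over finite
structures the first statement is false, as Tait showed~\cite{Tai59}, and the
second is true, by a theorem of Rossman~\cite{Ros08}. An important consequence
of the second had been obtained earlier by Ajtai and Gurevich~\cite{AG94}: a
Datalog query that is first-order definable is existential-positive, and so has
no need of recursion.

None of these facts passes automatically to a subclass. The question of which
well-behaved classes satisfy homomorphism preservation was raised by Atserias,
Dawar and Kolaitis~\cite{ADK06}. They asserted that it holds on every class that
excludes a minor and is closed under substructures and disjoint unions.
Dawar~\cite{Daw10} introduced quasi-wide classes in order to extend this
assertion. In parallel, Atserias, Dawar and Grohe~\cite{ADG08} proved the
{\L}o\'s-Tarski theorem for bounded degree and for treewidth at most $k$, and
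refuted it for planar graphs. Dawar and Eleftheriadis~\cite{DE24} then
discovered that closure under disjoint unions does not suffice for the
arguments of~\cite{ADK06,Daw10}. They gave a counterexample of treewidth three
and showed that homomorphism preservation fails on planar graphs. They also
repaired the proofs for classes in which a structure can be amalgamated with
copies of itself over its bottleneck points. A dense analogue of this
hypothesis is studied in~\cite{Ele24}.

This work provides sufficient conditions and individual counterexamples, but it
does not locate the boundary between them. In the present paper we locate it
for all classes defined by finitely many excluded topological minors. These
include every minor-closed class, as well as the graphs of degree at most $d$.
We say that a class is \emph{closed under grafting} if, whenever one of its
graphs contains sufficiently many copies of a given graph, attached to the same
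vertices and otherwise disjoint, we can attach a further copy without leaving
the class. Our main result, Theorem~\ref{thm:main}, is that on a proper class
of the above kind each of the three theorems holds in all signatures if, and
only if, the class is closed under grafting.

That the condition is sufficient is shown in Section~\ref{sec:grafting}, by a
refinement of the locality argument of~\cite{ADG08}. The main new step is the
converse, proved in Section~\ref{sec:failure}. If grafting fails, then some
system of paths is forced to run through all the copies of a small graph. We
choose these paths to meet each copy as little as possible, and show that their
presence can then be detected in first-order logic, in every structure of the
class. This turns any failure of grafting into a recursive Datalog query that
is first-order definable.

The construction uses colours on the vertices. In
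Section~\ref{sec:uncoloured} we remove them in the principal cases. In
particular, a minor-closed class of graphs that satisfies homomorphism
preservation either has bounded treewidth or is the class of all graphs. For
minor-closed classes of unbounded treewidth, therefore, the situation is the
reverse of that asserted in~\cite{ADK06}: preservation holds only when no minor
is excluded. Finally, in Section~\ref{sec:decide} we prove a structure theorem
for classes closed under grafting, and give an algorithm that decides from the
excluded graphs on which side of the dichotomy a class lies.

\section{Preliminaries}\label{sec:prelim}

We fix notation and collect the known results on which the proofs rely.

\subsection{Relational Structures}

All structures are finite and all signatures are finite and relational. We
write $\Aa[X]$ for the substructure of $\Aa$ induced by $X$. In the
\emph{Gaifman graph} $\GGG(\Aa)$, two distinct elements are adjacent if some
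tuple in a relation of $\Aa$ contains both. Distances $d(x,y)$ are measured in
this graph, and $N_r^{\Aa}(x)$ is the set of elements at distance at most $r$
from $x$.

Graphs are simple and undirected. A \emph{coloured graph} is a graph expanded
by unary relations, called colours; a vertex may have any number of colours.
For a class of graphs $\CCC$ and a signature $\sigma$, we write $\CCC_\sigma$
for the class of $\sigma$-structures whose Gaifman graph is in $\CCC$.

\subsection{Logic}

Datalog programs contain neither negation nor inequalities, so the queries they
define are preserved under homomorphisms. We use Gaifman's theorem in the
following form (see~\cite[Theorem~2.5.1]{EF99}). Every first-order sentence is
equivalent to a Boolean combination of \emph{basic local sentences}. Such a
sentence, of \emph{radius} $r$ and \emph{width} $n$, says that there are $n$
elements with pairwise disjoint $r$-neighbourhoods, each satisfying a given
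\emph{local condition}. Whether $x$ satisfies the local condition depends only
on the substructure induced by its $r$-neighbourhood, with $x$ distinguished.

Let $\tup{s}$ be a tuple of $k$ distinct elements of $\Aa$. The \emph{plebeian
companion} $p\Aa_{\tup{s}}$ of Ajtai and Gurevich~\cite{AG94,Daw10} has as its
universe the elements outside $\tup{s}$. It has one relation for each relation
of $\Aa$ and each way of filling some of its argument places with entries of
$\tup{s}$. Its Gaifman graph is $\GGG(\Aa)-\tup{s}$. For each sentence $\phi$
there is a sentence $\phi_k$ such that $\Aa\models\phi$ if, and only if,
$p\Aa_{\tup{s}}\models\phi_k$. The nullary relations of the companion only
record $\Aa[\tup{s}]$. We shall compare structures in which this substructure
is the same, so they can be treated as truth values.

\subsection{Graphs}

We refer to~\cite{Die17} for minors and tree decompositions. A
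\emph{subdivision} of $F$ is obtained by replacing its edges with internally
disjoint paths. We call these paths \emph{threads}, and the original vertices
\emph{branch vertices}. If $G$ contains a subdivision of $F$ as a subgraph, then
$F$ is a \emph{topological minor} of $G$. By a theorem of Mader, for every $h$
there is an integer $c\geq 1$ such that an $n$-vertex graph without $K_h$ as a
topological minor has at most $cn$ edges (see~\cite[Chapter~7]{Die17}).

A class of graphs is \emph{proper} if it is not the class of all graphs. It is
\emph{finitely based} if it consists of the graphs having no member of some
finite set, its \emph{basis}, as a topological minor. Every minor-closed class
has finitely many excluded minors~\cite{RS04}. Excluding one minor amounts to
excluding a computable finite set of topological minors, so every minor-closed
class is finitely based.

A \emph{rooted graph} is a graph with a tuple, possibly empty, of distinct
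vertices called roots. A copy or a subdivision of a rooted graph \emph{at
$\tup{s}$} in $G$ is one that is a subgraph of $G$ and whose roots are the
entries of $\tup{s}$, in order. Several copies or subdivisions at $\tup{s}$ are
\emph{parallel} if no two share a vertex outside $\tup{s}$.

\subsection{Preservation Properties}

Let $\DDD$ be a class of structures closed under induced substructures. In the
following definitions, preservation, definability and equivalence are all
understood relative to $\DDD$. The class has
\begin{itemize}
\item the \emph{extension preservation property} if every first-order formula
  preserved under extensions is equivalent to an existential formula;
\item the \emph{homomorphism preservation property} if every first-order
  formula preserved under homomorphisms is equivalent to an
  existential-positive formula;
\item the \emph{Ajtai-Gurevich property} if every first-order definable Datalog
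  query is definable by an existential-positive formula.
\end{itemize}
A model $(\Aa,\tup{a})$ of $\phi(\tup{x})$ in $\DDD$ is \emph{minimal} if no
proper induced substructure containing $\tup{a}$ satisfies $\phi[\tup{a}]$. The
following is standard; see~\cite[Section~2]{DE24}.

\begin{lemma}\label{lem:minimal}
A formula preserved under extensions on $\DDD$ is equivalent on $\DDD$ to an
existential formula if, and only if, its minimal models have bounded size. The
same holds for homomorphisms and existential-positive formulas. Consequently,
each of the three properties above implies those listed after it.
\end{lemma}

\section{Classes Closed under Grafting}\label{sec:grafting}

A \emph{scion} is a rooted graph in which no two roots are adjacent. If $Q$ is
a scion and $\tup{s}$ is a tuple of distinct vertices of $G$ of the appropriate
length, then $G\oplus_{\tup{s}}Q$ is obtained by adding to $G$ a copy of $Q$ at
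$\tup{s}$ whose other vertices are new. When $F$ is a rooted graph, $F\oplus Q$
denotes the result of doing this at the roots of $F$.

\begin{definition}\label{def:graft}
A class of graphs $\CCC$ is \emph{closed under grafting} if for every scion $Q$
there is an $m$ such that $G\oplus_{\tup{s}}Q\in\CCC$ whenever $G\in\CCC$
contains $m$ parallel copies of $Q$ at $\tup{s}$.
\end{definition}

The $m$ copies are still present after grafting, so the operation can be
repeated. Call a scion \emph{connected} if its non-root vertices induce a
connected graph and every root has a neighbour. It suffices to check the
definition for connected scions, since any scion can be grafted one component
at a time.

The amalgamation hypotheses of~\cite{ADG08,DE24} ask for copies of an entire
structure, while grafting copies only a piece of bounded size. To make use of
it, we need to find many \emph{small} neighbourhoods after deleting a few
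vertices. The count of cliques at the end of the next proof is a familiar
device from the theory of sparse graphs; see, for instance,~\cite{Gaj17}.

\begin{lemma}\label{lem:balls}
Let $h,R\in\mathbb{N}$, and let $G_1,G_2,\ldots$ be graphs without $K_h$ as a
topological minor whose numbers of vertices $n_j$ tend to infinity. There is a
$b$ such that, for every $m$, some $G_j$ has a set $S$ of fewer than $h$
vertices and $m$ vertices outside $S$ whose $R$-neighbourhoods in $G_j-S$ are
pairwise disjoint and have size at most $b$.
\end{lemma}

\begin{proof}
Let $c$ be Mader's constant for $h$. Degrees always refer to the whole graph.
For $\Delta\leq\Delta'$, call a vertex \emph{$(\rho,\Delta,\Delta')$-good} if it
has degree at most $\Delta$ and, once the vertices of degree greater than
$\Delta'$ are deleted, its $\rho$-neighbourhood contains only vertices of degree
at most $\Delta$. We claim that for each $\rho$ there are $\Delta$ and
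$\varepsilon>0$ such that, for every $\Delta'\geq\Delta$, infinitely many $G_j$
have at least $\varepsilon n_j$ such vertices.

For $\rho=0$ take $\Delta=4c$ and $\varepsilon=1/2$. Suppose that $\Delta$ and
$\varepsilon$ work for $\rho$ but the claim fails for $\rho+1$. Put
$a=\Delta^{\rho+1}$. We can then choose successively
$\Delta=\Delta_0\leq\Delta_1\leq\cdots\leq\Delta_{a+1}$ so that, for each
$i\leq a$, all but finitely many $G_j$ have fewer than $\varepsilon n_j/(a+1)$
vertices that are $(\rho+1,\Delta_i,\Delta_{i+1})$-good. Let $v$ be
$(\rho,\Delta,\Delta_{a+1})$-good. After the vertices of degree greater than
$\Delta_{a+1}$ are deleted, at most $a$ vertices are at distance exactly
$\rho+1$ from $v$. So one of the $a+1$ intervals $(\Delta_i,\Delta_{i+1}]$
contains none of their degrees, and $v$ is
$(\rho+1,\Delta_i,\Delta_{i+1})$-good for this $i$. Hence all but finitely many
$G_j$ have fewer than $\varepsilon n_j$ vertices that are
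$(\rho,\Delta,\Delta_{a+1})$-good. This contradiction proves the claim.

Take $\Delta$ and $\varepsilon$ for $\rho=R$, and put $b=(\Delta+1)^R$. Given
$\Delta'$, let $G$ be one of the graphs supplied by the claim, with $n$
vertices, and let $D$ be its set of vertices of degree greater than $\Delta'$.
Then $|D|\leq 2cn/\Delta'$. The $R$-neighbourhood in $G-D$ of a good vertex has
size at most $b$, and meets those of at most $b^2$ good vertices. So we can
select $\varepsilon n/b^2$ disjoint such neighbourhoods. For each selected
neighbourhood $U$, let $S(U)$ be the set of its neighbours in $D$. Note that
$U$ is also the $R$-neighbourhood of its centre in $G-S(U)$.

Build a graph $J$ on $D$, initially without edges, by considering the sets $U$
in turn. If $S(U)$ contains two vertices that are not yet adjacent in $J$, join
one such pair and mark $U$ as used. Then $J$ is a topological minor of $G$, so
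at most $c|D|$ sets are used. Every non-empty subgraph of $J$ has a vertex of
degree at most $2c$. Thus $J$ has at most $1+4^c|D|$ cliques, including the
empty one, and each has fewer than $h$ vertices. For every unused $U$ the set
$S(U)$ is one of these cliques. Some clique $S$ therefore equals $S(U)$ for at
least
\[
\frac{\varepsilon n/b^2-c|D|}{1+4^c|D|}
\]
sets $U$. This exceeds $m$ if we take first $\Delta'$ and then $n$ large enough.
\end{proof}

The next proof follows the strategy of~\cite{ADG08}. We enlarge a model in one
way and shrink it in another, arranging that both changes produce the same
local configurations.

\begin{theorem}\label{thm:positive}
Let $\CCC$ be closed under subgraphs and under grafting, and suppose that it
excludes some $K_h$ as a topological minor. Then $\CCC_\sigma$ has the extension
preservation property for every $\sigma$. So does the class of coloured graphs
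in $\CCC$, for any fixed finite set of colours.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is preserved under extensions and has arbitrarily large
minimal models. We record the value of each free variable by a new unary
relation holding of just that element, and so regard $\phi$ as a sentence. For
each $k<h$, write $\phi_k$ as a Boolean combination of basic local sentences.
Let $r\geq 1$ bound their radii, $n\geq 1$ their widths, and $q$ their number.
The \emph{type} of an element is the set of their local conditions that it
satisfies, so there are at most $2^q$ types. Put $R=2r\cdot 2^q+3r$.

Apply Lemma~\ref{lem:balls} and the pigeonhole principle. We obtain a number $b$
and, for $m$ as large as we wish, a minimal model $\Aa$, a tuple $\tup{s}$ of
length $k<h$ and elements $u_1,\ldots,u_m$ with the following properties. In
$\Pp=p\Aa_{\tup{s}}$, the sets $U_i=N_R^{\Pp}(u_i)$ are disjoint and have size
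at most $b$. The structures $\Aa[U_i\cup\tup{s}]$, with $\tup{s}$ and $u_i$
distinguished, are all isomorphic. We take $m\geq n2^b$, and large enough for
Definition~\ref{def:graft} to apply to every scion with at most $b+h$ vertices.
As $m\geq 2$, no $U_i$ contains the value of a free variable.

Observe that the type of $x$ in an induced substructure $\Pp[Y]$ depends only on
$x$ and $Y\cap N_r^{\Pp}(x)$. Let $\TTT_\rho$ be the set of types of elements
$x$ in structures $\Pp[Y]$, where $Y\subseteq U_1$ and
$x\in Y\cap N_\rho^{\Pp}(u_1)$. These sets increase with $\rho$. Hence there is
a $\rho\leq 2r\cdot 2^q$ with $\TTT_\rho=\TTT_{\rho+2r}$. Call this set $\TTT$,
and let $W_i=N_{\rho+r}^{\Pp}(u_i)$.

Form $\Aa^+$ by adding to $\Aa$, for each $Y\subseteq W_1$, $n$ copies of
$\Aa[Y\cup\tup{s}]$ that share $\tup{s}$ and are otherwise new. Let $Q$ be the
Gaifman graph of $\Aa[U_1\cup\tup{s}]$, rooted at $\tup{s}$, with the edges
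between roots removed. Then $\GGG(\Aa^+)$ is a subgraph of a graph obtained from
$\GGG(\Aa)$ by grafting $Q$ repeatedly. So $\Aa^+$ is in the class, and it
satisfies $\phi$ because it extends $\Aa$.

Form $\Aa^-$ as follows. Assign to each $Y\subseteq W_1$ its own set of $n$
indices $i$. For each of these, delete the elements of $W_i$ that do not
correspond to elements of $Y$. Since $Y=\emptyset$ is included, $\Aa^-$ is a
proper induced substructure of $\Aa$.

Let $\Pp^+$ and $\Pp^-$ be the companions of these two structures. Call an
element \emph{affected} if it is new or lies in some $N_{\rho+2r}^{\Pp}(u_i)$.
We have the following three facts.
\begin{enumerate}
\item In both $\Pp^+$ and $\Pp^-$, each type in $\TTT$ is realised by $n$
  elements with disjoint $r$-neighbourhoods. Indeed, the type is in $\TTT_\rho$,
  so it is realised by an element $x\in N_\rho^{\Pp}(u_1)$ in some $\Pp[Y]$, and
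  it depends only on $Y\cap W_1$. This subset of $W_1$ has been reproduced $n$
  times in each structure.
\item In both structures, every affected element has its type in
  $\TTT_{\rho+2r}=\TTT$. For new elements this is immediate. For the others it
  holds because their $r$-neighbourhoods in $\Pp$ lie within $U_i$.
\item The unaffected elements are the same in $\Pp^+$ and $\Pp^-$, and have the
  same $r$-neighbourhoods in both.
\end{enumerate}
Consider one of the basic local sentences. If its local condition belongs to a
type in $\TTT$, it is true in both structures by~(1). Otherwise only unaffected
elements can witness it, by~(2), and it has the same truth value in both
by~(3). Thus $\Aa^-\models\phi$, contradicting minimality.

If $\Aa$ is a coloured graph, then so are $\Aa^+$ and $\Aa^-$. This gives the
last statement.
\end{proof}

\section{Failure of Preservation}\label{sec:failure}

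We turn to the converse. Throughout this section $\CCC$ is closed under
topological minors. We first express a failure of grafting in terms of two
fixed graphs.

\begin{definition}\label{def:obstruction}
An \emph{obstruction} for $\CCC$ is a pair $(F,Q)$, consisting of a rooted graph
and a scion with the same number of roots, such that
\begin{enumerate}
\item $F\oplus Q\notin\CCC$; and
\item for every $m$, some graph in $\CCC$ contains a subdivision of $F$ and $m$
  parallel copies of $Q$, all at the same tuple.
\end{enumerate}
\end{definition}

The subdivision in~(2) may intersect the copies. In fact it must intersect each
of them outside the roots, since otherwise the graph would contain a
subdivision of $F\oplus Q$.

\begin{lemma}\label{lem:extract}
Let $\CCC$ have a basis of graphs with at most $h$ vertices. Suppose that
$G\in\CCC$ and $G\oplus_{\tup{s}}Q\notin\CCC$, where $Q$ has $k$ roots. Then
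there are a rooted graph $F$ and a scion $Q_0$, each with at most $h+k+k^2$
vertices, such that $G$ contains a subdivision of $F$ at $\tup{s}$, $Q$ contains
a subdivision of $Q_0$ at its roots, and $F\oplus Q_0\notin\CCC$. Moreover, a
finitely based class is closed under grafting if, and only if, it has no
obstruction.
\end{lemma}

\begin{proof}
Take a subdivision of a basis graph $H$ in $G\oplus_{\tup{s}}Q$, and add any
missing entries of $\tup{s}$ as isolated vertices. Retain its branch vertices
and the entries of $\tup{s}$. Retain also one inner vertex of each subpath of a
thread that runs from root to root with its interior among the new vertices.
Suppress all other vertices. The result is a subdivision of $H$ together with
isolated vertices. Since $\tup{s}$ separates the new vertices from the rest, it
has the form $F\oplus Q_0$, with $F$ and $Q_0$ as required. It follows that
$F\oplus Q\notin\CCC$ as well.

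If Definition~\ref{def:graft} fails for $Q$, apply this to a counterexample for
each $m$. Some $F$ occurs infinitely often, and $(F,Q)$ is an obstruction.
Conversely, let $(F,Q)$ be an obstruction. Grafting $Q$ onto any of the graphs
in Definition~\ref{def:obstruction}(2) creates a subdivision of $F\oplus Q$, so
Definition~\ref{def:graft} fails.
\end{proof}

The query we construct will say that certain vertices are connected. Although
connectivity is not first-order, it has a first-order certificate in graphs that
stay close to a shortest path.

\begin{lemma}\label{lem:thin}
For each $\ell\geq 1$ there is a first-order formula $\theta_\ell$ with two free
variables such that the following hold for all finite graphs $\Gamma$ and
vertices $a,b$.
\begin{enumerate}
\item If every vertex of $\Gamma$ is within distance $\ell$ of some fixed
  shortest path from $a$ to $b$, then $\Gamma\models\theta_\ell[a,b]$.
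\item If $\Gamma\models\theta_\ell[a,b]$, then $a$ and $b$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=2\ell$. The formula is the conjunction of the following statements.
They are first-order because they depend only on distances up to a fixed bound.
\begin{enumerate}
\item[(C1)] Any four vertices, not necessarily distinct, at pairwise distance at
  most $10\lambda$ can be given integer labels $g$ so that $d(x,y)$ and
  $|g(x)-g(y)|$ differ by at most $\lambda$ for each pair $x,y$ of them.
\item[(C2)] If $d(a,x)=d(a,y)\leq 6\lambda$, then $d(x,y)\leq 3\lambda$.
\item[(C3)] If $d(v,a)>12\lambda$ and $d(v,b)>12\lambda$, then there are $x,y$
  within distance $7\lambda$ of $v$ with $d(x,y)\geq 12\lambda$.
\item[(C4)] Either $d(a,b)\leq 12\lambda$, or some vertex is at distance exactly
  $12\lambda+1$ from $a$.
\end{enumerate}

For~(1), number the vertices of the path by their distance from $a$, and let
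$g(v)$ be the number of a path vertex nearest to $v$. This labelling
gives~(C1). Since $|g(v)-d(a,v)|\leq\ell$, it also gives~(C2). For~(C3) take
the path vertices numbered $g(v)\pm 6\lambda$. Condition~(C4) is clear.

For~(2), let \emph{layer $n$} be the set of vertices at distance $n$ from $a$.
We show by induction that any two vertices $x,y$ of layer $n$ satisfy
$d(x,y)\leq 3\lambda$. For $n\leq 6\lambda$ this is~(C2). Otherwise $x$ and $y$
have neighbours in layer $n-1$, so $d(x,y)\leq 3\lambda+2\leq 4\lambda$. Choose
$x',y'$ in layer $n-6\lambda$ with $d(x,x')=d(y,y')=6\lambda$. Then
$d(x',y')\leq 3\lambda$, and~(C1) gives labels for $x,y,x',y'$ with
\[
|g(x)-g(y)|\leq 5\lambda,\qquad |g(x')-g(y')|\leq 4\lambda .
\]
The numbers $g(x)-g(x')$ and $g(y)-g(y')$ have absolute values between
$5\lambda$ and $7\lambda$, and differ by at most $9\lambda$. They therefore have
the same sign. By symmetry, assume that both are positive and that
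$g(x)\leq g(y)$. Then
\[
g(x)-g(y')=\bigl(g(y)-g(y')\bigr)-\bigl(g(y)-g(x)\bigr)\geq 0 .
\]
Comparing layers shows that $d(x,y')\geq 6\lambda$, so in fact
$g(x)-g(y')\geq 5\lambda$. The last display now gives $g(y)-g(x)\leq 2\lambda$.
Hence $d(x,y)\leq 3\lambda$, completing the induction.

It follows that $d(x,y)\leq|d(a,x)-d(a,y)|+3\lambda$ for all $x,y$ in the
component of $a$. Suppose that $b$ is not in this component, and let $v$ be a
vertex of the last non-empty layer. By~(C4), $d(v,a)>12\lambda$, so~(C3) gives
vertices $x$ and $y$. Their distances from $a$ both lie between
$d(a,v)-7\lambda$ and $d(a,v)$. Thus $d(x,y)\leq 10\lambda$, a contradiction.
\end{proof}

Now fix an obstruction $(F,Q)$, and identify the roots of $F$ with those of $Q$.
Suppose that a graph in $\CCC$ contains a subdivision $T$ of $F$ and a copy of
$Q$ at the same tuple. The \emph{load} of the copy is the number of its non-root
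vertices that lie on $T$. As noted above, the load is always positive.

Let $X$ be a non-empty set of non-root vertices of $Q$, let $M\geq 1$, and put
$\ell=2M|X|$. A \emph{witness of order $m$} is a graph in $\CCC$ that is the
union of a subdivision $T$ of $F$ and $m$ parallel copies $Q_1,\ldots,Q_m$ of
$Q$, all at the same tuple, such that
\begin{enumerate}
\item[(W1)] the non-root vertices of each $Q_i$ that lie on $T$ are exactly
  those corresponding to $X$, and none of them is a branch vertex;
\item[(W2)] of any two consecutive inner vertices of a thread, at least one lies
  in some $Q_i$;
\item[(W3)] each thread is a single edge or has at least $\ell$ inner vertices.
\end{enumerate}
We call $(X,M)$ \emph{tight} if there are witnesses of arbitrarily large order
and the following holds.
\begin{enumerate}
\item[$(*)$] Whenever a graph in $\CCC$ contains a subdivision of $F$ and $M$
  parallel copies of $Q$ at the same tuple, one of these copies has load at
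  least $|X|$.
\end{enumerate}

\begin{lemma}\label{lem:tight}
Every obstruction has a tight pair $(X,M)$. The witnesses can be chosen so that
every inner vertex of a thread lies in some $Q_i$.
\end{lemma}

\begin{proof}
Let $t$ be least such that Definition~\ref{def:obstruction}(2) can be satisfied,
for every $m$, with all copies of load at most $t$. Then $t\geq 1$. By
minimality, there is an $M$ such that any $M$ parallel copies include one of
load at least $t$.

Take a graph with $m$ copies of load at most $t$. Discard those of load less
than $t$ and those containing a non-root branch vertex of $T$. Fewer than
$M+|V(F)|$ copies are lost. By the pigeonhole principle, there is a set $X$ of
size $t$ such that, for arbitrarily large $m$, we can obtain $m$ copies
satisfying~(W1).

Delete everything outside $T$ and these copies. Suppress the inner vertices of
threads that lie in no copy, merging any resulting double edge. The new graph is
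a topological minor of the old one, so it is in $\CCC$. If a thread now has
between $1$ and $\ell-1$ inner vertices, discard the copies containing them,
and delete and suppress again. That thread becomes a single edge. After at most
$|E(F)|$ such steps~(W3) holds, and we have lost at most $\ell|E(F)|$ further
copies.
\end{proof}

\begin{lemma}\label{lem:query}
Let $(X,M)$ be tight. There are a signature $\sigma$, consisting of a binary
relation $E$ and finitely many colours, and a Boolean Datalog query $\Phi$ with
the following properties.
\begin{enumerate}
\item The colours include one for each root. If a $\sigma$-structure satisfies
  $\Phi$ and no element has two colours, then its Gaifman graph contains a
  subdivision of $F$ in which each root has its own colour.
\item $\Phi$ is first-order definable on $\CCC_\sigma$.
\item Every witness can be coloured so that it satisfies $\Phi$, each vertex has
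  exactly one colour, and each root is the only vertex with its colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ range over a set of $2\ell|X|+1$ \emph{indices}. There is a colour
$v$ for each vertex $v$ of $F$, and a colour $e$ for each edge $e$ of $F$. There
is a colour $(x,\gamma)$ for each non-root vertex $x\notin X$ of $Q$, and a
colour $(x,\gamma,e)$ for each $x\in X$ and $e\in E(F)$. We refer to $e$ and the
colours $(x,\gamma,e)$ as the \emph{$e$-colours}. Two elements are adjacent if
they are related by $E$ in either direction.

Let $\tup{z}=(z_v)_{v\in V(F)}$ be a tuple in which each $z_v$ has colour $v$.
Relative to $\tup{z}$ we make three definitions.
\begin{itemize}
\item A \emph{$\gamma$-copy} is an adjacency-preserving map $f$ from $Q$ to the
  structure that sends each root $v$ to $z_v$, and each other vertex $x$ to an
  element with a colour of the form $(x,\gamma)$ or $(x,\gamma,e)$.
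\item An \emph{$e$-window} is a walk of $\ell$ vertices, each with an
  $e$-colour, such that for $M$ distinct indices $\gamma$ the walk meets $f(X)$
  for some $\gamma$-copy $f$.
\item For an edge $e=uv$ of $F$, the graph $\Gamma_e(\tup{z})$ is the subgraph
  of the Gaifman graph induced by $z_u$, $z_v$ and all vertices of $e$-windows.
\end{itemize}
Membership in $\Gamma_e(\tup{z})$ is existential-positive in $\tup{z}$. Let
$\Phi$ say that \emph{either some element has two colours, or there is a tuple
$\tup{z}$ such that, for every edge $e=uv$ of $F$, the vertices $z_u$ and $z_v$
are connected in $\Gamma_e(\tup{z})$}. This is a Datalog query.

Suppose that $\Phi$ holds and no element has two colours. For a suitable
$\tup{z}$, choose a shortest path $P_e$ from $z_u$ to $z_v$ in each
$\Gamma_e(\tup{z})$. The $z_v$ are distinct, and the inner vertices of $P_e$
have $e$-colours. So the $z_v$ and the paths $P_e$ form a subdivision $T$ of
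$F$. This proves~(1).

Suppose in addition that the structure is in $\CCC_\sigma$. The colours ensure
that every $\gamma$-copy is injective, and that copies with different indices
are parallel. Consider an $e$-window and $M$ copies that make it one. By~$(*)$,
one of these copies, say $f$, has load at least $|X|$ with respect to $T$. Its
non-root vertices outside $f(X)$ have colours that do not occur on $T$. Hence
all of $f(X)$ lies on $T$. The window therefore contains a vertex of $T$, and
since this vertex has an $e$-colour it lies on $P_e$. We conclude that every
vertex of $\Gamma_e(\tup{z})$ is within distance $\ell$ of $P_e$ in that graph.
By Lemma~\ref{lem:thin}(1), $\Gamma_e(\tup{z})\models\theta_\ell[z_u,z_v]$.

Now replace each connectivity requirement in $\Phi$ by the first-order statement
that $\Gamma_e(\tup{z})\models\theta_\ell[z_u,z_v]$. We have just shown that
$\Phi$ implies the resulting sentence on $\CCC_\sigma$. The converse holds by
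Lemma~\ref{lem:thin}(2). This proves~(2).

For~(3), say that two copies in a witness \emph{conflict} if they have non-root
vertices at distance less than $\ell$ along a thread. Each copy conflicts with
at most $2\ell|X|$ others, so we can give the copies indices such that
conflicting copies have different indices. Colour each branch vertex by the
corresponding vertex of $F$. In a copy with index $\gamma$, give the non-root
vertex corresponding to $x$ the colour $(x,\gamma,e)$ if it lies on the thread
of $e$, and $(x,\gamma)$ if it is not on $T$. Give the remaining inner vertices
of the thread of $e$ the colour $e$.

By~(W3), every inner vertex of the thread of $e$ is among $\ell$ consecutive
inner vertices. By~(W2), at least $M|X|$ of these lie in copies. By~(W1), they
lie in at least $M$ different copies, and these have distinct indices. So they
form an $e$-window. Taking the branch vertices as $\tup{z}$, the whole thread
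lies in $\Gamma_e(\tup{z})$, and $\Phi$ holds.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $\CCC$ be closed under topological minors and have an obstruction. Then, for
some finite set of colours, the Ajtai-Gurevich property fails both on the
coloured graphs in $\CCC$ and on the corresponding class $\CCC_\sigma$.
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemmas~\ref{lem:tight} and~\ref{lem:query}. It is first-order
definable on both classes. Consider a coloured witness of order $m$, and any
induced subgraph of it that satisfies $\Phi$. By Lemma~\ref{lem:query}(1), the
subgraph contains a subdivision of $F$ at the roots of the witness. Each of the
$m$ copies has positive load with respect to this subdivision, so the subgraph
has at least $m$ vertices. Thus the minimal models of $\Phi$ have unbounded
size, and Lemma~\ref{lem:minimal} applies.
\end{proof}

We have now proved both halves of the dichotomy.

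\begin{theorem}\label{thm:main}
Let $\CCC$ be a proper finitely based class of graphs, for instance a proper
minor-closed class. The following are equivalent:
\begin{enumerate}
\item $\CCC$ is closed under grafting;
\item $\CCC_\sigma$ has the extension preservation property for every $\sigma$;
\item $\CCC_\sigma$ has the homomorphism preservation property for every
  $\sigma$;
\item $\CCC_\sigma$ has the Ajtai-Gurevich property for every $\sigma$.
\end{enumerate}
The equivalence remains true if the classes $\CCC_\sigma$ are replaced by the
classes of coloured graphs in $\CCC$, over all finite sets of colours.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:positive} gives $(1)\Rightarrow(2)$, and
Lemma~\ref{lem:minimal} gives $(2)\Rightarrow(3)\Rightarrow(4)$. Finally,
$(4)\Rightarrow(1)$ follows from Lemma~\ref{lem:extract} and
Theorem~\ref{thm:negative}.
\end{proof}

The class of all graphs satisfies~(1), and satisfies~(3) and~(4) by Rossman's
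theorem. So these three conditions are equivalent for all finitely based
classes. It is the only such class on which~(2) differs from them.

The criterion is often easy to check. The graphs of treewidth at most $k$ are
closed under grafting, which recovers a result of~\cite{ADG08}. Indeed, if a
connected scion has $k+2$ parallel copies, then in a decomposition of width $k$
any two roots share a bag. So all roots lie in one bag, and there we can attach
a decomposition of the new copy. The graphs of degree at most $d$ that embed in
a fixed surface are also closed under grafting. Here a connected scion with many
parallel copies has no roots and, by additivity of genus, is planar. This
example shows that closure under disjoint unions is not necessary.

In contrast, for each $k\geq 2$ all three properties fail for coloured graphs of
pathwidth at most $k$. Let $F$ consist of two disjoint $(k+1)$-cliques, a third
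clique of $k-1$ roots, and an edge $ab$ between the first two cliques, with $a$
and $b$ adjacent to every root. Let $Q$ be an edge with both ends adjacent to
every root. If we subdivide $ab$ and join each new vertex to every root, we get
arbitrarily many parallel copies of $Q$ in a graph of pathwidth $k$. However,
$F\oplus Q$ has three disjoint $(k+1)$-cliques, any two joined by an edge. In a
path decomposition of width $k$ each would be a bag, and the middle one would
separate the other two. So $(F,Q)$ is an obstruction.

\section{Graphs without Colours}\label{sec:uncoloured}

A \emph{wheel} consists of a cycle, its \emph{rim}, and a \emph{hub} adjacent to
every vertex of the rim. To \emph{attach} a wheel to a graph is to identify one
vertex of a new wheel with a vertex of the graph. We use odd wheels to simulate
colours.

\begin{lemma}\label{lem:wheels}
Let $\CCC$ be closed under topological minors and have an obstruction with a
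tight pair. Suppose there are triangle-free witnesses of arbitrarily large order
that remain in $\CCC$ when any wheels are attached to their vertices. Then
$\CCC$, as a class of uncoloured graphs, does not have the Ajtai-Gurevich
property.
\end{lemma}

\begin{proof}
Number the colours of Lemma~\ref{lem:query} from $1$ to $N$. Put $a_i=2i+3$ and
$b_i=2(N-i)+5$. Let $\chi_i(v)$ be the existential-positive formula saying that
\begin{itemize}
\item there is a closed walk of length $a_i$ among the neighbours of $v$; and
\item for some $w$, there is a closed walk of length $b_i$ through $v$ among the
  neighbours of $w$.
\end{itemize}
Let $\Psi$ be the query that evaluates $\Phi$ after interpreting each colour $i$
by $\chi_i$. It is a Datalog query, and is first-order definable on $\CCC$.

Take one of the given witnesses, of order $m$, and colour it as in
Lemma~\ref{lem:query}(3). At each vertex $v$ of colour $i$ attach two wheels:
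one with rim length $a_i$ and hub $v$, and one with rim length $b_i$ and with
$v$ on its rim. Let $G$ be the resulting uncoloured graph, which is in $\CCC$.
The witness is triangle-free and all rims have length at least five. So each
component of the graph induced by the neighbours of a vertex is either a path or
the rim of a wheel with that vertex as hub. An odd cycle contains a closed walk
of odd length $a$ exactly when its own length is at most $a$. Thus $\chi_i(v)$
holds exactly when $v$ is the hub of a wheel of rim length at most $a_i$ and lies
on a rim of length at most $b_i$. Only the vertices of the witness are both hubs
and rim vertices. Since $a_i$ increases and $b_i$ decreases with $i$, the
formulas $\chi_i$ define precisely the original colouring. Hence $G$ satisfies
$\Psi$.

Passing to an induced subgraph can only remove colours. So any induced subgraph
of $G$ satisfying $\Psi$ contains a subdivision of $F$ at the roots of the
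witness. As in Theorem~\ref{thm:negative}, it has at least $m$ vertices, and
Lemma~\ref{lem:minimal} applies.
\end{proof}

For the class of planar graphs itself, the failure of extension and homomorphism
preservation is due to~\cite{ADG08} and~\cite{DE24} respectively. We borrow from
those counterexamples the idea of placing a long chain between two vertices of
high degree, and use it to replace a single crossing in a drawing. No finite
basis is needed.

\begin{theorem}\label{thm:planar}
Let $\CCC$ be a proper class that is closed under topological minors and
contains all planar graphs. Then $\CCC$, as a class of uncoloured graphs, has
none of the three preservation properties.
\end{theorem}

\begin{proof}
Among all drawings in the plane of graphs outside $\CCC$, choose one with the
fewest crossings, and let $H$ be the graph drawn. There is at least one
crossing. Subdividing edges keeps $H$ outside $\CCC$. So we may assume that $H$
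is triangle-free and that some crossing is between edges $s_1s_2$ and $ab$ which
cross nothing else and are the only edges among their four distinct ends.

Let $F=H-s_1s_2$, rooted at $(s_1,s_2)$, and let $Q$ be the path $s_1xs_2$
rooted at its ends. Then $F\oplus Q$ is a subdivision of $H$, so it is not in
$\CCC$. For $m\geq 2$, obtain $G_m$ from $F$ by replacing $ab$ with a path
\[
a\,x_1\,y_1\,x_2\,y_2\cdots y_{m-1}\,x_m\,b
\]
and joining each $x_i$ to $s_1$ and $s_2$. The new edges can be drawn close to
the old edges $s_1s_2$ and $ab$ without any crossing. Attaching wheels creates no
crossings either. Thus $G_m$, with any wheels attached, has a drawing with fewer
crossings than that of $H$, and so belongs to $\CCC$.

Hence $(F,Q)$ is an obstruction. Take $X=\{x\}$ and $M=1$. Condition~$(*)$ holds
because loads are positive, and $G_m$ is a triangle-free witness of order $m$.
Now apply Lemmas~\ref{lem:wheels} and~\ref{lem:minimal}.
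\end{proof}

A minor-closed class that omits a planar graph has bounded
treewidth~\cite{RS86}. We therefore obtain the following.

\begin{corollary}\label{cor:treewidth}
If a minor-closed class of graphs has the homomorphism preservation property,
then it has bounded treewidth or is the class of all graphs.
\end{corollary}

For example, preservation fails on the graphs embeddable in any given surface.
It also fails on the graphs excluding $K_n$, as a minor or as a topological
minor, for every $n\geq 5$.

Under a mild closure assumption the whole dichotomy holds without colours. The
assumption is satisfied whenever the excluded minors, or the excluded
topological minors, are all $3$-connected and none is a wheel.

\begin{theorem}\label{thm:uncoloured}
Let $\CCC$ be a proper finitely based class that is closed under subdividing
edges and attaching wheels. Then each of the three preservation properties holds
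on $\CCC$, as a class of uncoloured graphs, if, and only if, $\CCC$ is closed
under grafting.
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{thm:positive}. For the other, let
$(F,Q)$ be an obstruction. Subdividing every edge of $F$ and $Q$ once gives
another obstruction, as we see by doing the same to the graphs in
Definition~\ref{def:obstruction}(2). So we may assume that $F$ and $Q$ are
triangle-free and that no two roots of $F$ are adjacent.

Take the witnesses of Lemma~\ref{lem:tight}, and subdivide once each edge of $T$
that is neither an edge of a copy nor a whole thread. The results are still
witnesses. No triangle contains a new vertex, since the two neighbours of such a
vertex are not adjacent. A triangle through a non-root branch vertex would
consist of three whole threads, giving a triangle in $F$. Any other triangle
would consist of edges of copies, and so lie within one copy of $Q$. Thus the
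witnesses are triangle-free, and Lemma~\ref{lem:wheels} applies.
\end{proof}

\section{Structure and Decidability}\label{sec:decide}

Definition~\ref{def:graft} quantifies over infinitely many scions. In this
section we bound the size of those that matter. We need three known results.

A \emph{linkage} is a disjoint union of paths, and its \emph{pattern} is the set
of their pairs of ends. The unique linkage theorem~\cite{RS09} gives a function
$f$ such that a graph has treewidth at most $f(p)$ if it has a spanning linkage
with at most $p$ paths and no other linkage with the same pattern. The function
can be taken to be computable; explicit bounds are given in~\cite{CGKTW26}.

The other two results are standard facts about monadic second-order logic (MSO);
see~\cite{CE12}. Call two structures \emph{$q$-equivalent} if they satisfy the
same MSO sentences of quantifier rank at most $q$.
\begin{enumerate}
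\item[(M1)] Let $\partial\subseteq Y\subseteq V(G)$, where no vertex of
  $Y\setminus\partial$ has a neighbour outside $Y$, and name the vertices of
  $\partial$ by constants. Replacing $G[Y]$ by a $q$-equivalent graph, glued in
  along $\partial$, yields a graph $q$-equivalent to $G$.
\item[(M2)] From $q$, $w$ and $k$ one can compute a number $b$ such that every
  graph of treewidth at most $w$, with one colour and at most $k$ constants, is
  $q$-equivalent to one with at most $b$ vertices.
\end{enumerate}
The next lemma is the rerouting argument of Golovach, Stamoulis and
Thilikos~\cite[Section~4.1]{GST23}, in the form that we require.

\begin{lemma}\label{lem:reroute}
Let $L_0$ and $B$ be linkages in a graph, where $L_0$ has at most $p$ paths. Then
$L_0\cup B$ contains a linkage $L$ with the same pattern as $L_0$ such that
$L\cup B$ has treewidth at most $2f(p)+2$.
\end{lemma}

\begin{proof}
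Choose $L$ with as few edges outside $B$ as possible. In $L\cup B$, replace each
component of $B-V(L)$ by an edge between its two neighbours, or delete it if it
has fewer than two. Contract the edges common to $L$ and $B$, and merge parallel
edges. In the resulting graph $J$, the linkage $L$ has become a spanning linkage
whose edges correspond to $E(L)\setminus E(B)$. Any other linkage of $J$ with the
same pattern would omit one of these edges. It would therefore lift to a linkage
in $L\cup B$ with fewer edges outside $B$. So $J$ has treewidth at most $f(p)$.

Each vertex of $J$ comes from a path of $L\cap B$, whose inner vertices have
degree two in $L\cup B$. In each bag, replace the vertex by the ends of that
path. All remaining vertices lie on paths attached only at their ends, to at
most two vertices that share a bag. Restoring these paths gives the stated
bound.
\end{proof}

\begin{lemma}\label{lem:compress}
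From a basis for $\CCC$, a rooted graph $F$ and a scion $Q$, one can compute a
number $b$ with the following property. Suppose that, for every $m$, some graph
in $\CCC$ contains a subdivision of $F$ and $m$ parallel \emph{subdivisions} of
$Q$ at the same tuple. If $F\oplus Q\notin\CCC$, then $(F,Q')$ is an obstruction
for some subdivision $Q'$ of $Q$ with at most $b$ vertices.
\end{lemma}

\begin{proof}
The hypotheses imply that $Q$ has a non-root vertex. Let $T$ and
$Q_1,\ldots,Q_m$ be the given subdivisions, and let $Z$ be the set of branch
vertices of $T$. After discarding at most $|V(F)|$ of the $Q_i$, we may assume
that each meets $Z$ only in the roots. Obtain $B_i$ from $Q_i$ by deleting the
roots and all edges incident with branch vertices of $Q_i$. This is a linkage
with at most $p=|V(Q)|+|E(Q)|$ paths. Let $B=\bigcup_i B_i$. The graph $T-Z$ is a
linkage with at most $|E(F)|$ paths. By Lemma~\ref{lem:reroute} we may reroute
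$T$ so that $J=(T-Z)\cup B$ has a tree decomposition with bags of size at most
$w$, where $w$ is computable from $F$.

Let $D_i$ be the set of nodes whose bags meet $B_i$. It induces a forest with at
most $p$ components, and each node belongs to at most $w$ of the sets $D_i$. Root
the tree. If $D_i$ and $D_j$ meet, then one contains the top node of a component
of the other. So at most $pwm$ pairs meet, and there is a set $I$ of at least
$m/(2pw+1)$ indices for which the $D_i$ are pairwise disjoint.

Extend the components of these $D_i$ to a partition of the tree into subtrees,
each containing exactly one component. Say that a subtree \emph{belongs to} the
corresponding index $i$. Fewer than $p|I|$ edges of the tree join different
subtrees. So, for at least half of the indices $i\in I$, at most $4p$ of these
edges have an end in a subtree belonging to $i$. Let $I'$ be the set of such
indices. For $i\in I'$, let $Y_i$ consist of $Z$ and the bags of all subtrees
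belonging to $i$. Let $\partial_i$ consist of $Z$ and, for each of those at most
$4p$ edges, the intersection of the bags at its ends. Then
$|\partial_i|\leq|V(F)|+4pw$.

Consider $G=T\cup B\cup\bigcup_{i\in I'}Q_i$, which is in $\CCC$. For distinct
$i,j\in I'$, the set $Y_i$ contains $V(Q_i)$, and is disjoint from both $V(B_j)$
and $Y_j\setminus\partial_j$. Every edge of $G$ that is not in $J$ is incident
with $Z$ or belongs to some $Q_i$ with $i\in I'$. It follows that no vertex of
$Y_i\setminus\partial_i$ has a neighbour outside $Y_i$. Also, deleting $Z$ and
the branch vertices of $Q_i$ from $G[Y_i]$ leaves a subgraph of $J$. So $G[Y_i]$
has treewidth at most $w+|V(F)|+|V(Q)|$.

Name the vertices of $\partial_i$ by constants, and colour the vertices of $Q_i$.
Choose $q$ so that each of the following is expressible in MSO with quantifier
rank $q$: the graph is in $\CCC$; it contains a subdivision of $F$ at the roots;
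its coloured vertices contain a subdivision of $Q$ at the roots. Using~(M2),
replace the graphs $G[Y_i]$ one at a time by $q$-equivalent graphs with at most
$b$ vertices, where $b$ is computable and independent of $m$. By~(M1), the result
is in $\CCC$ and contains a subdivision of $F$. Each replacement contains a
subdivision of $Q$ on coloured vertices. These subdivisions are parallel, because
a vertex of $\partial_i$ is coloured in the $i$th replacement only if it belonged
to $Q_i$.

Since $|I'|$ tends to infinity with $m$, some one subdivision $Q'$ with at most
$b$ vertices occurs arbitrarily many times. Finally, $F\oplus Q'$ is a
subdivision of $F\oplus Q$, and so is not in $\CCC$.
\end{proof}

Our first application is an analogue of Corollary~\ref{cor:treewidth} for
topological minors. The \emph{torso} of a bag in a tree decomposition is the
graph it induces, with each intersection with a neighbouring bag made into a
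clique. We use the following theorem of Wei{\ss}auer~\cite[Theorem~1]{Wei19}. Let
$k\geq 2$, and suppose that $G$ has no set of $k+1$ vertices of which no two can
be separated by deleting at most $k$ other vertices. Then $G$ has a tree
decomposition in which each torso has at most $k$ vertices of degree $2k(k-1)$ or
more.

\begin{theorem}\label{thm:structure}
Let $\CCC$ be a proper finitely based class satisfying the conditions of
Theorem~\ref{thm:main}. There is a $k$ such that every graph in $\CCC$ has a tree
decomposition in which each torso has at most $k$ vertices of degree $2k(k-1)$ or
more.
\end{theorem}

\begin{proof}
We claim that there is an $m$ such that $G+s_1s_2\in\CCC$ whenever $s_1$ and
$s_2$ are non-adjacent vertices of $G\in\CCC$ joined by $m$ internally disjoint
paths. Let $Q$ be the path of length two, rooted at its ends. If the claim fails,
then for every $m$ we have a graph $G\in\CCC$ with $m$ parallel subdivisions of
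$Q$ at $(s_1,s_2)$ such that $G\oplus_{(s_1,s_2)}Q\notin\CCC$. By
Lemma~\ref{lem:extract} there is a single $F$ with $F\oplus Q\notin\CCC$ such
that infinitely many of these graphs contain a subdivision of $F$ at
$(s_1,s_2)$. Lemma~\ref{lem:compress} then produces an obstruction, which is
impossible.

Choose $k\geq\max(m,2)$ with $K_{k+1}\notin\CCC$. Suppose that a graph in $\CCC$
has $k+1$ vertices of which no two can be separated by at most $k$ others. By
Menger's theorem and the claim, we can add the missing edges between them one at
a time without leaving $\CCC$. This gives $K_{k+1}\in\CCC$, a contradiction. So
Wei{\ss}auer's theorem applies.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm that, given a finite list of excluded minors or excluded
topological minors, decides whether the class $\CCC$ they define is closed under
grafting. Hence it is decidable whether $\CCC_\sigma$ has the homomorphism
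preservation property for every $\sigma$.
\end{theorem}

\begin{proof}
Compute a basis. If it is empty, the answer is yes. Otherwise let $h$ be the
largest number of vertices of a basis graph, so that $K_h\notin\CCC$.

Suppose that Definition~\ref{def:graft} fails. Then it fails for a connected
scion $Q$. This scion has fewer than $h$ roots, since otherwise $\binom{h}{2}$
parallel copies of it would contain a subdivision of $K_h$. Apply
Lemma~\ref{lem:extract} to a counterexample for each $m$. Some pair $(F,Q_0)$, of
size bounded in terms of $h$, occurs infinitely often, and it satisfies the
hypotheses of Lemma~\ref{lem:compress}. Thus, if $\CCC$ has an obstruction, it
has one whose size is below a computable bound. It remains to decide whether a
given pair $(F,Q)$ is an obstruction. The first condition of
Definition~\ref{def:obstruction} can be checked directly.

Suppose that the second condition holds. As in Lemma~\ref{lem:tight}, it holds
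with graphs $T\cup Q_1\cup\cdots\cup Q_m$ in which no copy contains a non-root
branch vertex and every inner vertex of a thread lies in a copy. This form is
maintained if we discard copies and suppress the vertices they leave on $T$.
Orient the edges of $F$, and write $x_i$ for the vertex of $Q_i$ corresponding to
a non-root vertex $x$. By Ramsey's theorem we may assume the following.
\begin{itemize}
\item Whether $x_i$ lies on a thread, and on which one, depends only on $x$.
\item The order of $x_i$ and $y_j$ on a common thread depends only on $x$, $y$
  and which of $i<j$, $i=j$, $i>j$ holds.
\end{itemize}
There are finitely many ways $\pi$ to prescribe these data. Each determines a
graph $G_\pi(m)$ for every $m$ for which the prescribed orders are linear. So the
second condition holds if, and only if, there is a $\pi$ such that $G_\pi(m)$
exists and belongs to $\CCC$ for all $m\geq 1$.

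The graph $G_\pi(m)$ is first-order definable on a fixed number of copies of the
linear order $(\{1,\ldots,m\},<)$, and membership in $\CCC$ is expressible in
MSO. We can therefore compute an MSO sentence that holds in this order exactly
when $G_\pi(m)$ exists and belongs to $\CCC$. Whether the sentence holds in all
finite non-empty linear orders is decidable, by the theorem of B\"uchi, Elgot and
Trakhtenbrot (see~\cite{EF99}).
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The locality proofs of preservation theorems all need room in the class to
duplicate part of a structure. We have shown that, for classes defined by
finitely many excluded topological minors, this need is not an artefact of the
method. When a frequently occurring piece cannot be duplicated, the restriction
itself allows first-order logic to define a recursive query. Among minor-closed
classes of unbounded treewidth, the class covered by Rossman's theorem is the
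only one on which homomorphism preservation survives.

Two questions remain. The first is to classify, for uncoloured graphs, the
finitely based classes to which Theorems~\ref{thm:positive},~\ref{thm:planar}
and~\ref{thm:uncoloured} do not apply. The second is to find an exact criterion
for arbitrary quasi-wide classes closed under subgraphs. In that generality a
failure of grafting need not come from a single obstruction, and our
construction does not apply.

\begin{thebibliography}{99}

\bibitem{AG94} M.~Ajtai and Y.~Gurevich. Datalog vs first-order logic.
\emph{J. Comput. Syst. Sci.} 49:562--588, 1994.

\bibitem{ADG08} A.~Atserias, A.~Dawar and M.~Grohe. Preservation under
extensions on well-behaved finite structures. \emph{SIAM J. Comput.}
38:1364--1381, 2008.

\bibitem{ADK06} A.~Atserias, A.~Dawar and Ph.~G. Kolaitis. On preservation under
homomorphisms and unions of conjunctive queries. \emph{J. ACM} 53:208--237, 2006.

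\bibitem{CGKTW26} D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M. Thilikos and
S.~Wiederrecht. Optimal bounds for the $k$-disjoint paths problem.
arXiv:2605.14902, 2026.

\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic
Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{Daw10} A.~Dawar. Homomorphism preservation on quasi-wide classes.
\emph{J. Comput. Syst. Sci.} 76:324--332, 2010.

\bibitem{DE24} A.~Dawar and I.~Eleftheriadis. Preservation theorems on sparse
classes revisited. In \emph{MFCS 2024}, LIPIcs 306, article 47. arXiv:2405.10887.

\bibitem{Die17} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{EF99} H.-D. Ebbinghaus and J.~Flum. \emph{Finite Model Theory}.
Springer, 2nd edition, 1999.

\bibitem{Ele24} I.~Eleftheriadis. Extension preservation on dense graph classes.
arXiv:2408.02388, 2024.

\bibitem{Gaj17} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak,
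F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil and S.~Sikdar. Kernelization
using structural parameters on sparse graph classes. \emph{J. Comput. Syst. Sci.}
84:219--242, 2017.

\bibitem{GST23} P.~A. Golovach, G.~Stamoulis and D.~M. Thilikos. Combing a
linkage in an annulus. \emph{SIAM J. Discrete Math.} 37, 2023. arXiv:2207.04798.

\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors V. Excluding a planar
graph. \emph{J. Combin. Theory Ser. B} 41:92--114, 1986.

\bibitem{RS04} N.~Robertson and P.~D. Seymour. Graph minors XX. Wagner's
conjecture. \emph{J. Combin. Theory Ser. B} 92:325--357, 2004.

\bibitem{RS09} N.~Robertson and P.~D. Seymour. Graph minors XXI. Graphs with
unique linkages. \emph{J. Combin. Theory Ser. B} 99:583--616, 2009.

\bibitem{Ros08} B.~Rossman. Homomorphism preservation theorems. \emph{J. ACM}
55(3), article 15, 2008.

\bibitem{Tai59} W.~W. Tait. A counterexample to a conjecture of Scott and Suppes.
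\emph{J. Symbolic Logic} 24:15--16, 1959.

\bibitem{Wei19} D.~Wei{\ss}auer. On the block number of graphs. \emph{SIAM J.
Discrete Math.} 33, 2019. arXiv:1702.04245.

\end{thebibliography}

\end{document}
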